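\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\len}{\mathit{length}}
\newcommand{\pair}[2]{\ulcorner #1,#2\urcorner}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\Pii}{\mathbf{\Pi}^1_2}

\begin{document}

\title[The collapse of the projective hierarchy]{The collapse of the
projective hierarchy, without a totality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Veldman's theorem that, in intuitionistic
analysis, every positively projective subset of Baire space is $\Sig$.

Veldman obtains a code for a continuous function from the Axiom of
Continuous Choice. He then expresses that the function is total, and
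absorbs this extra condition by means of closure properties of the
projective classes. We show that the condition may be left out, provided
the open set in the definition is given by a \emph{slow} test. Every open
set has such a test. The collapse then follows from a single
substitution, and no theory of co-analytic sets is needed.

As a supplement, we prove that $\Pii$ is closed under countable unions.
This answers Veldman's question whether $\Pii$ is closed under
disjunction.
\end{abstract}

\maketitle

\section{Introduction}

In classical descriptive set theory, every further alternation of
projection and co-projection yields new sets. Brouwer's axioms lead to a
different picture, which W.~Veldman has been working out since his thesis
\cite{V81}, see also \cite{V90}. The Borel hierarchy keeps growing
\cite{V08}, but the positive projective hierarchy stops at $\Sig$
\cite[Theorem 7.2]{V}. We want to simplify the proof of the latter
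result.

We first fix the notation and the axioms, then define the sets to be
studied, and then compare our argument with earlier work. No theorem from
the literature is used in the proofs.

\subsection{Notation and axioms}

We reason with intuitionistic logic and mostly keep to the notation of
\cite{V}.

\subsubsection{Sequences}\label{SSS:seq}

Greek letters range over Baire space $\omega^\omega$. Finite sequences of
natural numbers are identified with their code numbers, and $\ast$ is
concatenation. The coding is bijective, the empty sequence has code $0$,
and $\langle k\rangle\ast s>k$ for all $k,s$. We write $\overline\alpha n$
for $\langle\alpha(0),\ldots,\alpha(n-1)\rangle$ and $\underline k$ for
the sequence with constant value $k$.

The $k$-th \emph{subsequence} of $\alpha$ is defined by
$\alpha^k(s):=\alpha(\langle k\rangle\ast s)$. One may prescribe
$\alpha(0),\alpha^0,\alpha^1,\ldots$ independently of each other.

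Using a bijection $J:\omega\times\omega\rightarrow\omega$, we define
$\pair\alpha\beta(n):=J\bigl(\alpha(n),\beta(n)\bigr)$. Every $\eta$
equals $\pair{\eta_I}{\eta_{II}}$ for exactly one pair
$\eta_I,\eta_{II}$.

\subsubsection{Codes for continuous functions}

For all $\varphi,\varepsilon,i,j$, we define
\[
\varphi^i:\varepsilon\mapsto j\quad\leftrightarrow\quad
\exists m\bigl[\varphi^i(\overline\varepsilon m)=j+1\;\wedge\;
\forall l<m[\varphi^i(\overline\varepsilon l)=0]\bigr].
\]
Given $\varphi,\varepsilon,i$, there is at most one such $j$. For an
infinite sequence $\delta$ and a finite sequence $d$, we define
\begin{align*}
\varphi:\varepsilon\mapsto\delta\quad&\leftrightarrow\quad
\forall i[\varphi^i:\varepsilon\mapsto\delta(i)],\\
\varphi:\varepsilon\rightsquigarrow d\quad&\leftrightarrow\quad
\forall i<\len(d)[\varphi^i:\varepsilon\mapsto d(i)].
\end{align*}
These relations make sense for \emph{every} $\varphi$. If
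$\forall i\exists j[\varphi^i:\varepsilon\mapsto j]$, then searching for
these values one by one produces $\delta$ such that
$\varphi:\varepsilon\mapsto\delta$.

\subsubsection{The axioms}

The proof of the collapse uses the Second Axiom of Continuous Choice:
\begin{quote}
$\mathbf{AC}_{1,1}$: \emph{If
$\forall\varepsilon\exists\delta[R(\varepsilon,\delta)]$, then
$\exists\varphi\forall\varepsilon\exists\delta
[\varphi:\varepsilon\mapsto\delta\;\wedge\;R(\varepsilon,\delta)]$.}
\end{quote}
After that proof, we also use two of its consequences, the Second Axiom
of Countable Choice and Brouwer's Continuity Principle:
\begin{quote}
$\mathbf{AC}_{0,1}$: \emph{If $\forall k\exists\delta[R(k,\delta)]$, then
$\exists\delta\forall k[R(k,\delta^k)]$.}

\smallskip\noindent
$\mathbf{BCP}$: \emph{If $\forall\varepsilon\exists i[R(\varepsilon,i)]$,
then $\forall\zeta\exists m\exists i\forall\varepsilon
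[\overline\varepsilon m=\overline\zeta m\rightarrow R(\varepsilon,i)]$.}
\end{quote}

\subsection{Projective sets}

\subsubsection{Open and closed relations}\label{SSS:open}

A \emph{test} is a decidable set $B$ of $p$-tuples of finite sequences,
the members of each tuple having equal length. If $B(s_1,\ldots,s_p)$, we
say that $B$ \emph{accepts} the tuple. A relation $G$ on $\omega^\omega$
is \emph{open} if there is a test $B$, called a \emph{test for} $G$, such
that
\[
G(\alpha_1,\ldots,\alpha_p)\;\leftrightarrow\;
\exists n[B(\overline{\alpha_1}n,\ldots,\overline{\alpha_p}n)].
\]
A \emph{closed} relation is defined in the same way, with $\forall n$ for
$\exists n$. For $p=1$, these are the open and closed sets of \cite{V}.
Pairing acts coordinatewise, so joining two arguments into one, or
splitting one into two, preserves both notions.

Suppose that $D(w,\alpha_1,\ldots,\alpha_p)$, where $w\in\omega$, is
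decided by a finite calculation that consults finitely many values of
$\alpha_1,\ldots,\alpha_p$. Then $\exists w[D]$ is open: accept a tuple
of length $k$ if, for some $w<k$, the calculation consults only places
below $k$ and answers `yes'. Likewise, $\forall w[D]$ is closed: accept
the tuple unless such a calculation answers `no'.

\subsubsection{Projection and co-projection}

For $\mathcal X\subseteq\omega^\omega$, we define
\[
Ex(\mathcal X):=\{\alpha\mid\exists\varepsilon
[\pair\alpha\varepsilon\in\mathcal X]\},\qquad
Un(\mathcal X):=\{\alpha\mid\forall\varepsilon
[\pair\alpha\varepsilon\in\mathcal X]\}.
\]
The \emph{positively projective} sets are generated from the open sets
and the closed sets by $Ex$ and $Un$. A set $\mathcal X$ is
\begin{align*}
&\Sig\quad\text{if}\quad
\mathcal X=\{\alpha\mid\exists\delta\forall\gamma[G(\alpha,\delta,\gamma)]\}
\quad\text{for some open }G,\\
&\Pii\quad\text{if}\quad
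\mathcal X=\{\alpha\mid\forall\varepsilon\exists\delta
[F(\alpha,\varepsilon,\delta)]\}
\quad\text{for some closed }F.
\end{align*}

\subsection{The results of this paper}

In Section 2, we prove that the positively projective sets are exactly
the $\Sig$ sets. The difficulty is to bring a statement of the form
$\forall\varepsilon\exists\delta\forall\gamma[G]$ into $\Sig$ form.

The idea of replacing $\delta$ by the value of a continuous function
$\varphi$ at $\varepsilon$ is Veldman's, and we keep it. In his proof
\cite[Theorem 7.2]{V}, the new formula has to say that $\varphi$ is
total. He expresses this by means of the set
$\mathcal A^1_1:=\{\varphi\mid\forall\gamma\exists n
[\varphi(\overline\gamma n)\neq0]\}$, which is co-analytic
\cite[Theorem 4.1]{V}. He then appeals to \cite[Theorem 7.1]{V}, according
to which $\Sig$ contains the co-analytic sets and is closed under
intersections, continuous preimages and projection. A related normal form
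comes from Kleene's realizability \cite{KV} and its characterization by
Troelstra \cite[Theorem 3.3.11]{T}, see also \cite{D}. There too, the
clause for $\forall\varepsilon$ requires explicitly that the function be
defined at $\varepsilon$.

Our simplification is the removal of this requirement, together with the
preparatory results that serve to absorb it. We let the test for $G$ wait
for more than $\gamma(0)$ steps before it accepts. Passing the test for
all $\gamma$ then forces $\varphi$ to be total. The formula obtained by
plain substitution is therefore correct, and it already has $\Sig$ form.
Delaying a computation is an old device, and so is reading $\gamma(0)$ as
a number variable. We do not know of an earlier use of them to dispense
with the totality condition.

In Section 3, which is not needed for the collapse, we consider countable
unions and intersections and answer a question from \cite[7.2.1]{V}.

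\section{The collapse of the projective hierarchy}

\subsection{Slow tests}

\begin{definition}
A test is \emph{slow} if the last member $c$ of every tuple it accepts is
non-empty and satisfies $c(0)<\len(c)$.
\end{definition}

\begin{lemma}\label{L:slow}
Every open relation has a slow test.
\end{lemma}

\begin{proof}
Let $B$ be a test for $G$. Let $B'$ accept a tuple of length $n>0$ with
last member $c$ if and only if $c(0)<n$ and $B$ accepts its restriction
to some length $m\le n$. Then $B'$ is slow. Let infinite sequences be
given, the last one being $\gamma$. If $B$ accepts their initial parts of
length $m$, then $B'$ accepts those of length $\max(m,\gamma(0)+1)$. If
$B'$ accepts initial parts of some length, then so does $B$. So $B'$ is a
test for $G$.
\end{proof}

In the next Lemma, $\varphi$ ranges over all of $\omega^\omega$.

\begin{lemma}\label{L:subst}
Let $B$ be a slow test on quadruples. For every $\alpha$, the following
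statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\forall\varepsilon\exists\delta\forall\gamma\exists n
[B(\overline\alpha n,\overline\varepsilon n,\overline\delta n,
\overline\gamma n)]$.
\item $\exists\varphi\forall\varepsilon\forall\gamma\exists n\exists d
[\varphi:\varepsilon\rightsquigarrow d\;\wedge\;
B(\overline\alpha n,\overline\varepsilon n,d,\overline\gamma n)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and find $\varphi$ by $\mathbf{AC}_{1,1}$. Given
$\varepsilon$ and $\gamma$, there are $\delta$ and $n$ such that
$\varphi:\varepsilon\mapsto\delta$ and
$B(\overline\alpha n,\overline\varepsilon n,\overline\delta n,
\overline\gamma n)$. Take $d:=\overline\delta n$.

Assume that $\varphi$ is as in (ii), and let $\varepsilon$ be given. For
each $k$, apply (ii) with $\gamma:=\underline k$. As $B$ is slow, the
resulting $d$ has length $n>k$, so $\varphi^k:\varepsilon\mapsto d(k)$.
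Hence there exists $\delta$ such that $\varphi:\varepsilon\mapsto\delta$.
Now let $\gamma$ be arbitrary and find $n,d$ by (ii). The values of
$\varphi$ are unique, so $d=\overline\delta n$. Conclude:
$B(\overline\alpha n,\overline\varepsilon n,\overline\delta n,
\overline\gamma n)$.
\end{proof}

\subsection{The theorem}

\begin{theorem}[Veldman's Collapse Theorem]\label{T:collapse}\hfill
\begin{enumerate}[\upshape (i)]
\item If $\mathcal X$ is $\Sig$, then $Un(\mathcal X)$ and
$Ex(\mathcal X)$ are $\Sig$.
\item The positively projective sets are exactly the $\Sig$ sets. In
particular, $\Pii\subseteq\Sig$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Find an open $G$ such that
$\pair\alpha\varepsilon\in\mathcal X\leftrightarrow
\exists\delta\forall\gamma[G(\alpha,\varepsilon,\delta,\gamma)]$, and let
$B$ be a slow test for $G$. Define
\[
H(\alpha,\varphi,\varepsilon,\gamma)\;\leftrightarrow\;
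\exists n\exists d[\varphi:\varepsilon\rightsquigarrow d\;\wedge\;
B(\overline\alpha n,\overline\varepsilon n,d,\overline\gamma n)].
\]
$H$ is open by \ref{SSS:open}: a witness $w$ lists $n$, $d$ and, for each
$i<\len(d)$, the number $m$ required by
$\varphi^i:\varepsilon\mapsto d(i)$, and it is checked by consulting
finitely many values. By Lemma \ref{L:subst} and by pairing,
\begin{align*}
Un(\mathcal X)&=\{\alpha\mid\exists\varphi\forall\eta
[H(\alpha,\varphi,\eta_I,\eta_{II})]\},\\
Ex(\mathcal X)&=\{\alpha\mid\exists\eta\forall\gamma
[G(\alpha,\eta_I,\eta_{II},\gamma)]\}.
\end{align*}
Both sets are $\Sig$.

\smallskip
(ii) An open set is $\Sig$, with idle $\delta$ and $\gamma$. So is a
closed set, because $\forall n[B(\overline\alpha n)]$ is equivalent to
$\exists\delta\forall\gamma[B(\overline\alpha\gamma(0))]$, and the
relation between brackets is open. By (i) and induction, every positively
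projective set is $\Sig$. Conversely, $\Sig$ sets and $\Pii$ sets are
positively projective by definition.
\end{proof}

The proof constructs tests for $Un(\mathcal X)$ and $Ex(\mathcal X)$
explicitly from a test for $\mathcal X$. It therefore also gives the
formulation in terms of codes in \cite[Theorem 7.2(i)]{V}.

\subsection{A comment}

Lemma \ref{L:subst} fails for arbitrary tests. Let $\zeta$ be given. Let
$B$ accept $(a,e,d,c)$ if either the common length is $1$ and
$\zeta(c(0))=0$, or the common length is $2$ and $\zeta(d(1))\neq0$.
Define $\varphi$ such that $\varphi^0=\underline1$ and
\[
\varphi^1(s)=\begin{cases}
\len(s)+1&\text{if }\zeta(\len(s))\neq0,\\
0&\text{otherwise.}
\end{cases}
\]
Then statement (ii) of the Lemma holds. If $\zeta(\gamma(0))=0$, take
$d:=\langle0\rangle$. If not, take $d:=\langle0,k\rangle$, where $k$ is
the least number such that $\zeta(k)\neq0$.

Statement (i), however, provides $\delta$ such that
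$\forall k[\zeta(k)=0\;\vee\;\zeta(\delta(1))\neq0]$. Inspecting
$\zeta(\delta(1))$, we decide whether $\exists k[\zeta(k)\neq0]$ or
$\forall k[\zeta(k)=0]$. Such a decision for all $\zeta$ contradicts
$\mathbf{BCP}$, applied at $\underline0$.

\section{Countable unions and intersections}

\subsection{The class $\Sig$}

Closure under intersections precedes the collapse in \cite{V}. We obtain
it as a consequence.

\begin{corollary}
$\Sig$ is closed under countable unions and countable intersections.
\end{corollary}

\begin{proof}
Let $\mathcal X_0,\mathcal X_1,\ldots$ be $\Sig$. Using
$\mathbf{AC}_{0,1}$, find tests $B_i$ such that
$\alpha\in\mathcal X_i\leftrightarrow\exists\delta\forall\gamma\exists n
[B_i(\overline\alpha n,\overline\delta n,\overline\gamma n)]$. The
relation
$\exists n[B_{\varepsilon(0)}(\overline\alpha n,\overline\delta n,
\overline\gamma n)]$ is open, so
$\mathcal Z:=\{\pair\alpha\varepsilon\mid
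\alpha\in\mathcal X_{\varepsilon(0)}\}$ is $\Sig$. Now
$\bigcup_i\mathcal X_i=Ex(\mathcal Z)$ and
$\bigcap_i\mathcal X_i=Un(\mathcal Z)$, and Theorem \ref{T:collapse}(i)
applies.
\end{proof}

\subsection{The class $\Pii$}

The \emph{disjunction} of $\mathcal X_0$ and $\mathcal X_1$ is the set
$\mathbb D(\mathcal X_0,\mathcal X_1):=\{\alpha\mid
\alpha^0\in\mathcal X_0\;\vee\;\alpha^1\in\mathcal X_1\}$. Veldman asks in
\cite[7.2.1]{V} whether $\Pii$ is closed under this operation.

The proof below uses the fact that an initial part of $\varepsilon$ leaves
almost all subsequences $\varepsilon^k$ free. This use of $\mathbf{BCP}$
is familiar from \cite{V08}. The argument also resembles the proof, in
Weihrauch complexity, that problems called fractals are join-irreducible,
see \cite{BBP,BGP}.

\begin{theorem}\label{T:union}\hfill
\begin{enumerate}[\upshape (i)]
\item $\Pii$ is closed under countable unions.
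\item $\Pii$ is closed under disjunction.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mathcal X_0,\mathcal X_1,\ldots$ be $\Pii$. Using
$\mathbf{AC}_{0,1}$, find a sequence of tests defining closed relations
$F_i$ such that $\alpha\in\mathcal X_i\leftrightarrow
\forall\varepsilon\exists\delta[F_i(\alpha,\varepsilon,\delta)]$. Define
\[
\mathcal Y:=\{\alpha\mid\forall\varepsilon\exists\delta\forall k
[F_{\delta(0)}(\alpha,\varepsilon^k,\delta^k)]\}.
\]
The relation following $\exists\delta$ is closed by \ref{SSS:open}, so
$\mathcal Y$ is $\Pii$. We show that $\mathcal Y=\bigcup_i\mathcal X_i$.

Assume $\alpha\in\mathcal X_i$, and let $\varepsilon$ be given. Using
$\mathbf{AC}_{0,1}$, find $\delta$ such that
$\forall k[F_i(\alpha,\varepsilon^k,\delta^k)]$. Changing $\delta(0)$
affects no $\delta^k$, so we may arrange that $\delta(0)=i$. Conclude:
$\alpha\in\mathcal Y$.

Assume $\alpha\in\mathcal Y$. Applying $\mathbf{BCP}$ at $\underline0$,
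find $m,i$ such that every $\varepsilon$ beginning with $m$ zeros
satisfies $\exists\delta\forall k[F_i(\alpha,\varepsilon^k,\delta^k)]$.
Let $\eta$ be given. Define $\varepsilon$ such that $\varepsilon^m=\eta$
and $\varepsilon$ vanishes at all places not of the form
$\langle m\rangle\ast s$. By \ref{SSS:seq}, $\varepsilon$ begins with $m$
zeros. Find a corresponding $\delta$ and take $k:=m$. Then
$F_i(\alpha,\eta,\delta^m)$. As $\eta$ was arbitrary,
$\alpha\in\mathcal X_i$.

\smallskip
(ii) Let $\mathcal X_0,\mathcal X_1$ be $\Pii$. Substituting $\alpha^i$
for $\alpha$ in a closed relation gives a closed relation, by
\ref{SSS:open}. So both sets $\{\alpha\mid\alpha^i\in\mathcal X_i\}$ are
$\Pii$, and, by (i), so is their union
$\mathbb D(\mathcal X_0,\mathcal X_1)$.
\end{proof}

We do not settle the other question in \cite[7.2.1]{V}, whether $\Pii$ is
a proper subclass of $\Sig$.

\end{document}
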